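\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FS}{\mathfrak S}
\newcommand{\II}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[Orthonormal Strichartz estimates under Hilbert--Schmidt decay]{Endpoint orthonormal Strichartz estimates under Hilbert--Schmidt decay, and the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
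\subjclass[2020]{Primary 35B45; Secondary 47B10, 42B37, 35L05.}

\begin{document}
\begin{abstract}
Hadama and Toyoshima proved the endpoint orthonormal Strichartz estimate under the Keel--Tao hypotheses. We extend their theorem to a scale of Hilbert--Schmidt decay assumptions, whose first member is the dispersive estimate. The extension includes a Lorentz refinement in space, and it gives larger summability exponents when the kernel lives on a thin set. As the main consequence, we find the optimal Lorentz sequence space in the orthonormal Strichartz estimate for the wave equation, for all $d\ge2$ and all admissible exponents. This settles the conjecture of Bez, Kinoshita, and Shiraki. Their threshold is correct, but the strong estimate they predicted at the threshold is false and must be replaced by a restricted-type estimate.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
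Let $U(t)$ be a propagator that is uniformly bounded on $L^2$, and suppose that $U(t)U(\tau)^*$ maps $L^1$ to $L^\infty$ with norm $O(|t-\tau|^{-\sigma})$. Keel and Tao \cite{KT} showed that, apart from one forbidden endpoint,
\[
\big\||U(t)\ph|^2\big\|_{L^p_tL^q_x}\ls\|\ph\|^2\quad\text{when}\quad \frac1p+\frac\sigma q=\sigma,\quad p,q\ge1 .
\]
For orthonormal systems $(\ph_j)_j$, one asks for the largest $\alpha$ such that
\begin{equation}\label{eq:ons}
\Big\|\sum_j\nu_j|U(t)\ph_j|^2\Big\|_{L^p_tL^q_x}\ls\|\nu\|_{\ell^\alpha}.
\end{equation}
The value $\alpha=1$ requires no orthogonality.

For $e^{it\Delta}$ on $\R^d$, Frank, Lewin, Lieb, and Seiringer \cite{FLLS} and Frank and Sabin \cite{FS} obtained the optimal value $\alpha=2q/(q+1)$ for $q<(d+1)/(d-1)$. Hadama and Toyoshima \cite{HT} reached the endpoint. They proved that, for every propagator as above with $\sigma>1/2$,
\begin{equation}\label{eq:HT}
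\Big\|\sum_j\nu_j|U(t)\ph_j|^2\Big\|_{L^p_tL^q_x}\ls\|\nu\|_{\ell^{p,1}},\qquad p=\frac{2\sigma+1}{2\sigma},\quad q=\frac{2\sigma+1}{2\sigma-1}.
\end{equation}
After further work in \cite{G1,FLL,G2}, Gong, Hadama, and Toyoshima \cite{GHT} completed the classification for the Schr\"odinger equation with data in $\dot H^s$, $0\le s<d/2$.

For the wave equation, even the optimal $\alpha$ has remained unknown in a large range of exponents \cite{BKS,FLL}. The dispersive estimate records the height of the wave kernel, but not its concentration near the light cone. In this paper we extend \eqref{eq:HT} under a hypothesis that records both, and we solve the problem for the wave equation.

\subsection{Setting and main abstract result}
Let $I\subset\R$ be an interval and $(X,\mu)$ a $\sigma$-finite measure space with $L^2(X)$ separable. Let $H$ and $\mathcal H$ be separable Hilbert spaces, and write $|\cdot|$ for the norm of $\mathcal H$. We denote Lorentz spaces by $L^{q,u}$ and $\ell^{\alpha,u}$. The class $\FS^{\alpha,u}$ consists of the compact operators with singular values in $\ell^{\alpha,u}$, and $\FS^\alpha=\FS^{\alpha,\alpha}$.

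\begin{assumption}[Energy estimate]\label{ass:energy}
The operators $U(t):H\to L^2(X;\mathcal H)$, $t\in I$, are strongly measurable in $t$ and satisfy $\|U(t)\|\le B$.
\end{assumption}

\begin{assumption}[Hilbert--Schmidt decay]\label{ass:HS}
There are $\sigma>0$, $a\in[1,2]$, and $C_0>0$ such that, for $t\ne\tau$ and all $E,F\subset X$ of finite measure,
\[
\|\II_EU(t)U(\tau)^*\II_F\|_{\FS^2}^2\le C_0^2\Big(\frac{\mu(E)\mu(F)}{|t-\tau|^{2\sigma}}\Big)^{1/a}.
\]
\end{assumption}

For $\mathcal H=\mathbb C$ and $a=1$, Assumption \ref{ass:HS} says that the kernel of $U(t)U(\tau)^*$ is bounded by $C_0|t-\tau|^{-\sigma}$. This is the dispersive estimate. We put
\[
r:=1+\frac{2\sigma}a,\qquad A_V:=\int_IU(t)^*V(t)U(t)\,dt .
\]

\begin{theorem}[Main abstract result]\label{thm:main}
Suppose that Assumptions \ref{ass:energy} and \ref{ass:HS} hold. Let $1<p,q<\infty$ satisfy $1/p+\sigma/q=\sigma$ and $q'>a$, and define $\alpha$ by $\alpha'=\max(p',2q'/a)$. Then the following hold for all orthonormal systems $(\ph_j)_j$ in $H$, with $C=C_{\sigma,a,p}\,C_0^{a/q'}B^{2-2a/q'}$.
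\begin{enumerate}[$(i)$]
\item At the endpoint $p'=2q'/a$, that is, for $p'=r$,
\[
\Big\|\sum_j\nu_j|U(t)\ph_j|^2\Big\|_{L^p(I;L^{q,p}(X))}\le C\|\nu\|_{\ell^{p,1}},\qquad
\|A_V\|_{\FS^{r,\infty}}\le C\|V\|_{L^r(I;L^{ar/2,r}(X))}.
\]
\item If $p'\ne2q'/a$, then
\[
\Big\|\sum_j\nu_j|U(t)\ph_j|^2\Big\|_{L^p(I;L^{q,\alpha}(X))}\le C\|\nu\|_{\ell^{\alpha}},\qquad
\|A_V\|_{\FS^{\alpha'}}\le C\|V\|_{L^{p'}(I;L^{q',\alpha'}(X))}.
\]
\end{enumerate}
\end{theorem}

Since $\alpha\le q$, these bounds imply the corresponding ones in Lebesgue spaces.

\begin{remark}[Comparison with related results]
The case $a=1$ of $(i)$ contains \eqref{eq:HT}, the main theorem of \cite{HT}. For $a=1$ the Lorentz refinement can also be extracted from the far part estimate in \cite{HT}, although it is not stated there. For $a=1$ and Lebesgue norms, part $(ii)$ is in \cite{HT} when $\sigma>1$, or when $\sigma>1/2$ and $p'<2q'$. The case $p'>2q'$ for $e^{it\Delta}$ on $\R^2$ is \cite[Theorem 1.2]{GHT}. The principal novelty is the parameter $a$: for fixed $(p,q)$ with $p'<2q'$, every $a>1$ gives an exponent $\alpha$ larger than $2q/(q+1)$.
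\end{remark}

\subsection{Consequences}
We first record that the spatial norm in Theorem \ref{thm:main} $(i)$ cannot be improved in general.

\begin{corollary}\label{cor:schr}
Let $d\ge2$, $p=(d+1)/d$, and $q=(d+1)/(d-1)$. The estimate
\[
\Big\|\sum_j\nu_j|e^{it\Delta}\ph_j|^2\Big\|_{L^p_t(\R;L^{q,u}_x(\R^d))}\ls\|\nu\|_{\ell^{p,1}}
\]
holds for all orthonormal systems in $L^2(\R^d)$ if and only if $u\ge p$.
\end{corollary}

Our main consequence concerns the wave equation on $\R^d$, $d\ge2$, for which $\sigma=(d-1)/2$. We call $(p,q)\in(1,\infty]^2$ \emph{admissible} if $1/p+\sigma/q\le\sigma$ and, in the case $q=\infty$, also $1/\sigma<p<\infty$. At every other pair in $[1,\infty]^2$, either the estimate for a single function fails or $\ell^1$ is known to be optimal; see \cite[Section 1]{BKS}. Set
\[
\frac d{\alpha_*}=\frac1p+\frac dq,\qquad 2s=d-\frac d{\alpha_*},
\]
and consider, for orthonormal systems $(f_j)_j$ in $\dot H^s(\R^d)$, the estimate
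\begin{equation}\label{eq:wave}
\Big\|\sum_j\nu_j|e^{it|D|}f_j|^2\Big\|_{L^p_t(\R;L^q_x(\R^d))}\ls\|\nu\|_{\mathcal X}.
\end{equation}

\begin{theorem}[Wave equation]\label{thm:wave}
Let $d\ge2$ and let $(p,q)$ be admissible. Then \eqref{eq:wave} holds with
\begin{enumerate}[$(i)$]
\item $\mathcal X=\ell^{\alpha_*,1}$ if $\alpha_*\le p$;
\item $\mathcal X=\ell^p$ if $p<\alpha_*$ and $q<\infty$;
\item $\mathcal X=\ell^{p,1}$ if $q=\infty$.
\end{enumerate}
In each case, \eqref{eq:wave} fails for every space $\ell^{\alpha,u}$ that is not contained in $\mathcal X$. In particular, for $q<\infty$, it holds with $\ell^\alpha$ if and only if $\alpha\le p$ and $\alpha<\alpha_*$.
\end{theorem}

For finite $p$ and $q$, the best previous result is due to Bez, Lee, and Nakamura \cite{BLN}, extending \cite{FS}. It requires $\alpha<p$ and $(d-1)/\alpha\ge1/p+(d-1)/q$. They also showed that $\alpha\le\min(p,\alpha_*)$ is necessary. Bez, Kinoshita, and Shiraki \cite[Conjecture 1.2]{BKS} conjectured that \eqref{eq:wave} holds with $\ell^\alpha$ for $\alpha\le\alpha_*$ when $\alpha_*<p$, and for $\alpha<p$ otherwise. Theorem \ref{thm:wave} proves all of this conjecture except the case $\alpha=\alpha_*$, which it disproves. It also decides the critical case $\alpha=p$.

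The central case is the endpoint
\[
p_d=\frac{d^2+1}{d(d-1)},\qquad q_d=\frac{d^2+1}{(d-1)^2},\qquad\alpha_*=p_d .
\]
There the space $\ell^{10/7}$ of \cite{BLN} improves to $\ell^{5/3,1}$ for $d=3$, and $\ell^{5/3}$ improves to $\ell^{5/2,1}$ for $d=2$.

\subsection{Review of other related works}
For $p=\infty$, the estimate in Theorem \ref{thm:wave} is Lieb's inequality \cite{Lieb}. For $q=\infty$, the range $\alpha<p$ was obtained in \cite{BKS}, together with a restricted weak-type estimate for $d\ge3$. Part $(iii)$ is the analogue of results in \cite{G2,GHT} for the Schr\"odinger equation, whose theory with Sobolev data goes back to \cite{BHLNS}. Feng, Lee, and Lee \cite{FLL} adapted the method of \cite{HT} to fractal time. Their wave estimates, specialized to Lebesgue measure, have the exponents of \cite{BLN}. The geometry of the wave kernel was used in Hilbert--Schmidt bounds for a different problem, maximal-in-time estimates, in \cite{KKS,KLS}.

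\section{Key ideas}
Write $A_V=T^*T$ with $T=\sqrt V\,U$. In the spirit of Cwikel \cite{Cw}, we split $TT^*$ into a small part and a Hilbert--Schmidt part. The splitting, with time scales that depend on the levels of $V$, is that of \cite{HT}. We treat the near part differently. The mean of its first $N$ singular values is at most $\frac12(\lambda m)^{1/2}$, where $m$ is the same mean for $TT^*$, so it can be absorbed at once. The result, Proposition \ref{prop:count}, is an eigenvalue count that uses no decay hypothesis. Any information on the square of the kernel can then be inserted.

The square of the wave kernel is dominated by a smoothed spherical measure. The $L^p$-improving property of spherical means therefore gives Assumption \ref{ass:HS} with $a=(d+1)/d$, and the resulting endpoint is exactly $(p_d,q_d)$. For $d\ge3$ it remains to sum over frequencies. At the endpoint we do this with a bilinear estimate of Keel--Tao type. Beyond it, we use positivity and a low-frequency gain in the spirit of \cite{KlT}.

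For $d=2$ we have $r=5/3<2$, which is out of reach of Hilbert--Schmidt bounds. There we decompose the density according to the distance of its frequency to the cone, as is done for the restricted X-ray transform in \cite{PS}. We then combine a bilinear $L^2$ estimate with decoupling. The bilinear gain exceeds the decoupling loss, so no $\ep$ is lost.

\section{Preliminaries}
\subsection{Notation and definitions}
We write $L^pL^q$ for $L^p_tL^q_x$, and $E(t)$ for the slice of $E\subset I\times X$ at time $t$. A \emph{dyadic step function} is a finite sum $V=\sum_k2^k\II_{E_k}$ with disjoint sets $E_k$ such that, for some $\delta>0$, the measures $\mu_k(t):=\mu(E_k(t))$ lie in $\{0\}\cup[\delta,1/\delta]$ and vanish for $|t|>1/\delta$. For such $V$,
\begin{equation}\label{eq:lorentz}
\sum_k2^{kS}\mu_k(t)^{S/Q}\ls\|V(t)\|_{L^{Q,S}}^S .
\end{equation}
Put $w(k,k')=2^{(k+k')/2-|k-k'|/4}$. By Young's inequality, for every $\kappa>0$,
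\begin{equation}\label{eq:schur}
\sum_{k,k'}w(k,k')^\kappa x_kx_{k'}\ls\sum_k2^{k\kappa}x_k^2 .
\end{equation}
On $\R^d$, let $\phi(x)=c_d(1+|x|)^{-2d}$ have integral one, and let $\phi_\delta(x)=\delta^d\phi(\delta x)$. Convolutions act in $x$ only.

\subsection{Basic facts from operator theory}
For a bounded operator $Y$, let $s_j(Y)$ be its distance to the operators of rank less than $j$. Define
\[
n(\lambda,Y)=\#\{j:s_j(Y)\ge\lambda\},\qquad m_N(Y)=\frac1N\sum_{j\le N}s_j(Y).
\]
We use the following standard facts \cite[Chapter II]{GK}. We have $n(2\lambda,Y+Z)\le n(\lambda,Y)+n(\lambda,Z)$. The Ky Fan mean $m_N$ is a unitarily invariant norm, monotone on non-negative operators, and
\[
m_N(Y^*Y)=m_N(YY^*),\qquad m_N(Y)\le m_N(YY^*)^{1/2},\qquad m_N(Y)\le N^{-1/2}\|Y\|_{\FS^2}.
\]
If $(R_i)$ is a finite family of mutually orthogonal projections, then $\sum_iR_iYR_i$ is an average of unitary conjugates of $Y$. Hence
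\begin{equation}\label{eq:pinch}
m_N\Big(\sum_iR_iYR_i\Big)\le m_N(Y),
\end{equation}
and the same holds for Schatten norms.

\subsection{Two summation lemmas}
The first lemma is a discrete form of a familiar pointwise interpolation; compare \cite[Section 2]{GHT}.

\begin{lemma}\label{lem:point}
Let $b>0$, $0<u<u_1$, and $0\le v_k\ls1$ for $k\in\Z$. Then
\[
\Big(\sum_k2^{kb/u_1}v_k\Big)^{u_1}\ls\sum_k2^{kb}v_k^u .
\]
\end{lemma}
\begin{proof}
If $Y$ is the right-hand side, then $v_k\ls\min(1,(2^{-kb}Y)^{1/u})$. Sum the two geometric series.
\end{proof}

The second is a variant of Wolff's inequality \cite{HW}.

\begin{lemma}\label{lem:wolff}
Let $1\le p\le q<\infty$, $q>1$, and $\ep>0$. Suppose that $g_k(t,x)\ge0$ has spatial Fourier support in $\{|\xi|\ls2^k\}$, and that $\|\phi_{2^{k-m}}*g_k\|_{L^pL^q}\le2^{-\ep m}c_k$ for all $k\in\Z$ and $m\ge0$. Then $\|\sum_kg_k\|_{L^pL^q}\ls\|c\|_{\ell^p}$.
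\end{lemma}
\begin{proof}
We may assume that the sum is finite. Fix $t$ and let $h_l=\phi_{2^l}*g_l$. The support condition gives $g_l\ls h_l$. Also $h_l(x)\sim h_l(y)$ for $|x-y|\le2^{-l}$, so $h_l^{q-1}\ls\phi_{2^l}*h_l^{q-1}$. Pointwise,
\[
\Big(\sum_kg_k\Big)^q\le q\sum_kg_k\Big(\sum_{l\le k}g_l\Big)^{q-1}\ls\sum_{l\le k}2^{\ep(k-l)/4}g_kh_l^{q-1}.
\]
Put $b_k(t)=\sum_{m\ge0}2^{\ep m/2}\|\phi_{2^{k-m}}*g_k(t)\|_q$, so that $\|b_k\|_{L^p}\ls c_k$. For $l\le k$,
\[
\int g_kh_l^{q-1}dx\ls\int(\phi_{2^l}*g_k)h_l^{q-1}dx\le2^{-\ep(k-l)/2}b_kb_l^{q-1}.
\]
Thus $\|\sum_kg_k(t)\|_q\ls\|b(t)\|_{\ell^q}\le\|b(t)\|_{\ell^p}$. Take the $L^p_t$ norm.
\end{proof}

\section{The near-far decomposition}
In this section we use only Assumption \ref{ass:energy}. Let $V$ be a dyadic step function and $W=\sqrt V$. Define $T:H\to L^2(I\times X;\mathcal H)$ by $(T\ph)(t)=W(t)U(t)\ph$, so that $A_V=T^*T$.

\begin{proposition}[Eigenvalue count]\label{prop:count}
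Let $\beta>0$. Let $(G_k)_{k\in\Z}$ be disjoint sets covering $\{V>0\}$, all but finitely many of them empty, such that
\begin{equation}\label{eq:local}
\|\II_{G_k}\II_JT\|^2\le2^k|J|^\beta
\end{equation}
for every bounded time interval $J$. Then, with $c=140^{-2}$, for every $\lambda>0$,
\[
n(\lambda,A_V)\le\frac4{\lambda^2}\sum_{k,k'}\ \iint\limits_{|t-\tau|^\beta\ge c\lambda/w(k,k')}\big\|\II_{G_k(t)}W(t)U(t)U(\tau)^*W(\tau)\II_{G_{k'}(\tau)}\big\|_{\FS^2}^2\,dt\,d\tau .
\]
\end{proposition}

\begin{proof}
Define $\ell=\ell(k,k')$ by $\ell^\beta=c\lambda/w(k,k')$. Let $R(k,k',i)$ be multiplication by $\II_{G_k}\II_{[i\ell,(i+1)\ell)}$. Write $TT^*=\mathscr N+\mathscr F$, where $\mathscr N$ and $\mathscr F$ are the sums of the blocks
\[
R(k,k',i)\,TT^*R(k',k,j)
\]
over $|i-j|\le1$ and $|i-j|\ge2$, respectively. Only finitely many blocks are nonzero.

\emph{Far part.} The kernels of distinct blocks have disjoint supports, and $|t-\tau|\ge\ell(k,k')$ on a far block. So $\|\mathscr F\|_{\FS^2}^2$ is at most the double sum in the statement.

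\emph{Near part.} Let $m=m_N(TT^*)$. Fix $n\ge0$ and $e\in\{-1,0,1\}$, and let $\mathscr N_{n,e}$ be the sum of the blocks with $k-k'=n$ and $i-j=e$. Then $\mathscr N_{n,e}=\sum_\iota R_\iota TT^*R'_\iota$, where $\iota=(k',j)$, and each of the families $(R_\iota)$ and $(R'_\iota)$ is mutually orthogonal. By \eqref{eq:local},
\[
\|R'_\iota T\|^2\le2^{k'}\ell(k'+n,k')^\beta=c\lambda2^{-n/4}.
\]
Therefore
\[
\mathscr N_{n,e}\mathscr N_{n,e}^*=\sum_\iota R_\iota T\,(T^*R'_\iota T)\,T^*R_\iota\le c\lambda2^{-n/4}\sum_\iota R_\iota TT^*R_\iota ,
\]
and \eqref{eq:pinch} gives $m_N(\mathscr N_{n,e})\le2^{-n/8}(c\lambda m)^{1/2}$. The terms with $n<0$ are adjoints of these. Since $3\sum_{n\in\Z}2^{-|n|/8}<70$, we get $m_N(\mathscr N)\le\frac12(\lambda m)^{1/2}$.

\emph{Conclusion.} If $1\le N\le n(\lambda,A_V)$, then $m\ge\lambda$. Hence $m\le m/2+N^{-1/2}\|\mathscr F\|_{\FS^2}$, which gives $N\le4\lambda^{-2}\|\mathscr F\|_{\FS^2}^2$.
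\end{proof}

\section{Proof of the main abstract result}
\subsection{Duality and reductions}\label{sec:reduce}
Write $P=p'$, $Q=q'$, and $S=\alpha'$. Then
\begin{equation}\label{eq:line}
\frac1P+\frac\sigma Q=1,\qquad Q>a .
\end{equation}
On this line, the three conditions $P>2Q/a$, $P>r$, and $2Q/a<r$ are equivalent. Since
\[
\Big|\iint V\sum_j\nu_j|U(t)\ph_j|^2\,d\mu\,dt\Big|=\Big|\sum_j\nu_j\langle\ph_j,A_V\ph_j\rangle\Big|\le\sum_js_j(A_V)\nu_j^*,
\]
where $\nu^*$ is the decreasing rearrangement, it suffices to prove the Schatten bounds.

We may assume $V\ge0$ and, at the cost of a factor $2$, that $V$ takes values in $2^\Z\cup\{0\}$. Such a function is an increasing limit of dyadic step functions, and each $s_j(A_V)$ passes to the limit by the min-max principle. So let $V$ be a dyadic step function. Replacing $U(t)$ by $B^{-1}U(c_1t)$ with $c_1=(C_0/B^2)^{a/\sigma}$, we may assume $B=C_0=1$. Undoing this change produces the factor $B^2c_1^{\sigma/Q}$, which is the stated constant.

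\subsection{The endpoint and weak-type bounds}
\begin{lemma}\label{lem:energy}
Let $1\le P_0<\infty$ and $Q_0\le\infty$ satisfy \eqref{eq:line}. If $2^k\mu_k(t)^{1/Q_0}\le1$ whenever $\mu_k(t)>0$, then $\|\II_JT\|^2\ls|J|^{1/P_0}$.
\end{lemma}
\begin{proof}
For $Q_0=\infty$ this follows from Assumption \ref{ass:energy}. Otherwise, by the two assumptions, the $(k,k')$ block of $W(t)U(t)U(\tau)^*W(\tau)$ has norm at most $x_{k+k'}$, where
\[
x_m=2^{m/2}\min\big(1,|t-\tau|^{-\sigma/a}2^{-mQ_0/(2a)}\big).
\]
Since $Q_0>a$, Schur's test bounds the whole operator by $\sum_mx_m\ls|t-\tau|^{-\sigma/Q_0}$. As $\sigma/Q_0=1-1/P_0$, Schur's test in time completes the proof.
\end{proof}

\begin{proposition}\label{prop:weak}
Let $r>2$, and let $(P,Q)$ satisfy \eqref{eq:line} with $r\le P<\infty$. Then
\[
n(\lambda,A_V)\ls\lambda^{-P}\int_I\sum_k2^{kP}\mu_k(t)^{P/Q}dt .
\]
\end{proposition}
\begin{proof}
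Let $P_0=(P-2)/(r-2)\ge1$, and define $Q_0$ by $1/P_0+\sigma/Q_0=1$. Then
\begin{equation}\label{eq:identity}
\frac{P-2}{Q_0}+\frac2a=\frac{P-r}\sigma+\frac{r-1}\sigma=\frac PQ .
\end{equation}
In particular, $Q>a$ forces $Q_0>a$. For $b\in\Z$, let $\Lambda_b(t)$ be the set of $k$ with $\mu_k(t)>0$ and $2^{b-1}<2^k\mu_k(t)^{1/Q_0}\le2^b$. Put $G_b(t)=\bigcup_{k\in\Lambda_b(t)}E_k(t)$. Lemma \ref{lem:energy}, applied to $2^{-b}V\II_{G_b}$, gives \eqref{eq:local} with $\beta=1/P_0$, after a fixed shift of the index.

By Assumption \ref{ass:HS}, the integrand in Proposition \ref{prop:count} is at most $|t-\tau|^{1-r}g_b(t)g_{b'}(\tau)$, where
\[
g_b(t)=\sum_{k\in\Lambda_b(t)}2^k\mu_k(t)^{1/a}.
\]
If $Q_0=\infty$, this sum has at most one term. Otherwise its terms are comparable to $2^{bQ_0/a}2^{-k(Q_0/a-1)}$, which is geometric in $k$. In both cases
\[
g_b(t)^2\ls\sum_{k\in\Lambda_b(t)}2^{2k}\mu_k(t)^{2/a}.
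\]
The integral of $|t|^{1-r}$ over $|t|\gs(\lambda/w)^{P_0}$ is $O((w/\lambda)^{P-2})$. So Young's inequality and \eqref{eq:schur} give
\[
\lambda^Pn(\lambda,A_V)\ls\sum_{b,b'}w(b,b')^{P-2}\|g_b\|_2\|g_{b'}\|_2\ls\sum_b2^{b(P-2)}\|g_b\|_2^2 .
\]
Finally, use $2^b\sim2^k\mu_k(t)^{1/Q_0}$ for $k\in\Lambda_b(t)$, together with \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{The case $P=2Q/a$.} Here $P=r$, and $r>2$ because $Q>a$. Proposition \ref{prop:weak} and \eqref{eq:lorentz} prove $(i)$.

\emph{The case $P>2Q/a$.} Now $S=P>r>2$. Put $\ell_k(t)=\mu_k(t)^{1/\sigma}$ and $h_k(t)=2^k\ell_k(t)$. For every pair on the line \eqref{eq:line}, we have $2^{kP}\mu_k^{P/Q}=h_k^P/\ell_k$. Choose a pair on this line with $P_1>P$. Split $V$ into the parts where $h_k(t)>\lambda$ and $h_k(t)\le\lambda$, and apply Proposition \ref{prop:weak} to them with the exponents $r$ and $P_1$, respectively. This gives
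\[
n(2\lambda,A_V)\ls\int_I\sum_{k:\,\mu_k(t)>0}\frac1{\ell_k(t)}\min\Big(\frac{h_k(t)^r}{\lambda^r},\frac{h_k(t)^{P_1}}{\lambda^{P_1}}\Big)dt .
\]
Integrate against $\lambda^{P-1}d\lambda$ and use \eqref{eq:lorentz}.

\emph{The case $P<2Q/a$.} Now $S=2Q/a>\max(2,r)$ and $S/P=S-r+1$. Suppose first that $S<r+1$. Apply Proposition \ref{prop:count} with $G_k=E_k$ and $\beta=1$, and integrate against $\lambda^{S-1}d\lambda$:
\[
\|A_V\|_{\FS^S}^S\ls\sum_{k,k'}2^{k+k'}w(k,k')^{S-2}\iint\frac{\mu_k(t)^{1/a}\mu_{k'}(\tau)^{1/a}}{|t-\tau|^{r+1-S}}\,dt\,d\tau .
\]
By the Hardy--Littlewood--Sobolev inequality and \eqref{eq:schur}, this is bounded by a constant times
\[
\sum_k2^{kS}\|\mu_k^{1/a}\|_{L^{2P/S}}^2=\sum_k\|2^k\mu_k^{1/Q}\|_{L^P}^S\ls\|V\|_{L^PL^{Q,S}}^S .
\]
The last step uses Minkowski's inequality, $S\ge P$, and \eqref{eq:lorentz}. For $S\ge r+1$, interpolate such a bound with $\|A_V\|\le\|V\|_{L^1L^\infty}$ by the complex method. Here we use $[L^{Q_0,S_0},L^\infty]_\vartheta=L^{Q,S}$ for $Q_0/Q=S_0/S=1-\vartheta$ \cite{Cal}. \qed

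\subsection{Proof of Corollary \ref{cor:schr}}
Sufficiency is Theorem \ref{thm:main} $(i)$ with $a=1$. For necessity, fix $K$, let $R_k=2^k$ for $1\le k\le K$, and take $N$ so large that $\ell_k:=(R_k^{2d}/N)^{1/(d+1)}\le1$. For a bump function $0\le\chi\le1$ and a large constant $L$, put
\[
\gamma_k=\chi(\ell_kD/R_k)\,\II_{B(0,LR_k)}\,\chi(\ell_kD/R_k).
\]
Then $0\le\gamma_k\le1$ and $\Tr\gamma_k\sim N\ell_k$. For $0\le t\le\ell_k$, the kernel $\mathcal K$ of $e^{it\Delta}\chi(\ell_kD/R_k)$ satisfies $\||x|\mathcal K\|_2\ls R_k\|\mathcal K\|_2$, by Plancherel's theorem. By Chebyshev's inequality, the density of the evolution of $\gamma_k$ is therefore $\gs(R_k/\ell_k)^d=N^{1/p}R_k^{-d/q}$ on $[0,\ell_k]\times B(0,R_k)$.

For each $k$, take $\lceil1/\ell_k\rceil$ time translates of $\gamma_k$ whose time intervals cover $[0,1]$. Translate all these compact operators far apart in space. Their sum has norm at most $2$ and trace $O(KN)$, so its $\FS^{p,1}$ norm is $O((KN)^{1/p})$. Its density has $L^{q,u}$ norm $\gs N^{1/p}K^{1/u}$ for every $t\in[0,1]$. Letting $K\to\infty$ gives $u\ge p$. \qed

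\section{Two estimates for the wave equation}
From now on, $\sigma=(d-1)/2$. Fix a smooth radial $\chi\ge0$ supported in $1/2<|\xi|<2$, with $\sum_k\chi(2^{-k}\xi)=1$ for $\xi\ne0$. Put $\Delta_k=\chi(2^{-k}D)$ and $U_k(t)=e^{it|D|}\Delta_k$.

For a finite-rank operator $\gamma$ on $L^2(\R^d)$, let $\rho_k=\rho_k[\gamma](t,x)$ be the diagonal of the kernel of $U_k(t)\gamma U_k(t)^*$. Then $|\rho_k|\ls2^{kd}\|\gamma\|$. Moreover, $\rho_k$ depends only on the compression $\gamma_k$ of $\gamma$ to the frequencies $2^{k-1}\le|\xi|\le2^{k+1}$, and by pinching,
\begin{equation}\label{eq:blocks}
\sum_k\|\gamma_k\|_{\FS^p}^p\le2\|\gamma\|_{\FS^p}^p,\qquad1\le p<\infty .
\end{equation}
For $\gamma\ge0$, define
\[
u_k=2^{-kd}\rho_k,\qquad R_\alpha=\sum_k2^{kd/\alpha}u_k .
\]
By monotone convergence, we may always restrict this sum to finitely many $k$.

\begin{proposition}[Endpoint]\label{prop:vertex}
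If $\gamma$ is a projection of rank $N$, then $\|R_{p_d}\|_{L^{p_d}L^{q_d}}\ls N^{1/p_d}$.
\end{proposition}

\begin{proposition}[Low-frequency gain]\label{prop:gain}
Let $1/p+\sigma/q=\sigma$, $1<p<p_d$, and $q<\infty$. Then there is $\ep>0$ such that
\begin{equation}\label{eq:gain}
\|\phi_\delta*\rho_0[\gamma]\|_{L^pL^q}\ls\delta^\ep\|\gamma\|_{\FS^p},\qquad0<\delta\le1 .
\end{equation}
\end{proposition}

Let $K_t$ be the kernel of $e^{it|D|}\Delta_0^2$. Stationary phase gives the standard bound
\[
|K_t(x)|\ls(1+|t|)^{-\sigma}\big(1+\big||x|-|t|\big|\big)^{-d}.
\]
Let $\omega_t$ be the normalized surface measure on $\{|x|=|t|\}$. A cap of radius $\min(1,|t|)$ has $\omega_t$-measure $\gs(1+|t|)^{-2\sigma}$, and any sphere meets a ball of radius $R$ in area $O(R^{d-1})$. Hence, for $0<\delta\le1$ and $j=1,2$,
\begin{equation}\label{eq:kernel}
|K_t|^2\ls\omega_t*\phi,\qquad\big\||K_t|^j*\phi_\delta\big\|_\infty\ls\delta|t|^{-j\sigma}.
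\end{equation}

\subsection{The case $d\ge3$}
Put $a_d=(d+1)/d$ and $r=1+2\sigma/a_d=(d^2+1)/(d+1)>2$. Then $p_d'=r$ and $q_d'=a_dr/2$. Littman's theorem \cite{Lit} states that convolution with $\omega_1$ maps $L^{(d+1)/d}$ to $L^{d+1}$. By scaling,
\begin{equation}\label{eq:littman}
\|\omega_t*g\|_{a_d'}\ls|t|^{-2\sigma/a_d}\|g\|_{a_d}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:gain} for $d\ge3$]
Take $\mathcal H=L^2(\R^d_y)$ and
\[
(U(t)f)(x,y)=\phi_\delta(y)^{1/2}(U_0(t)f)(x-y).
\]
Then $\|U(t)\|\le1$ and $|U(t)f|^2=\phi_\delta*|U_0(t)f|^2$. Moreover,
\[
\|\II_EU(t)U(\tau)^*\II_F\|_{\FS^2}^2=\big\langle|K_{t-\tau}|^2*\phi_\delta*\phi_\delta*\II_F,\II_E\big\rangle .
\]
With $Y=|E||F||t-\tau|^{-2\sigma}$, this quantity is $\ls\min(\delta Y,Y^{1/a_d})$ by \eqref{eq:kernel} and \eqref{eq:littman}. Taking geometric means, Assumption \ref{ass:HS} holds for each $1\le a<a_d$ with $C_0\ls\delta^{\ep(a)}$, $\ep(a)>0$.

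Since $p'>r>2$, we have $2q'/p'<\min(q',a_d)$. Choose $a\ge1$ strictly between these two numbers. Theorem \ref{thm:main} $(ii)$ then applies with $\alpha=p$ and gives \eqref{eq:gain}.
\end{proof}

At the endpoint, \eqref{eq:littman} loses a logarithm when the frequencies are summed. The next lemma removes this loss.

\begin{lemma}\label{lem:sphere}
Let $\|\psi_\ell\|_{L^1(\R^d)}\le1$ for $\ell\in2^\Z$, and set
\[
\mathcal B_\ell(G,G')=\ell^{r-2}\iint_{\ell\le|t-\tau|<2\ell}\big\langle\omega_{t-\tau}*\psi_\ell*G(\tau),G'(t)\big\rangle\,dt\,d\tau .
\]
Then $\sum_\ell|\mathcal B_\ell(G,G')|\ls\|G\|_{L^2L^{a_d}}\|G'\|_{L^2L^{a_d}}$.
\end{lemma}
\begin{proof}
Write $a=a_d$ and $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. We have $\mathcal B_\ell(G,G')=\sum_j\mathcal B_\ell(\widetilde\Delta_j\Delta_jG,\widetilde\Delta_jG')$. Also $\sum_j\|\Delta_jg\|_a^2\ls\|g\|_a^2$, because $1<a\le2$. The claim is invariant under dyadic space-time dilations, since $r+d=1+2d/a$. So it suffices to prove it for $\mathcal B^0_\ell(G,G'):=\mathcal B_\ell(\widetilde\Delta_0G,G')$.

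For $\ell\le1$, Bernstein's inequality gives the summable bound $O(\ell^{r-1})$. For $\ell>1$, we claim that
\begin{equation}\label{eq:off}
|\mathcal B^0_\ell(G,G')|\ls\ell^{\sigma(2/a-1/b_1-1/b_2)}\|G\|_{L^2L^{b_1}}\|G'\|_{L^2L^{b_2}}
\end{equation}
for all $(b_1,b_2)$ near $(a,a)$. Recall that $r-1=2\sigma/a$. For $b_1=b_2=1$, \eqref{eq:off} holds because the kernel of $\omega_t*\widetilde\Delta_0$ is $O(|t|^{-2\sigma})$.

Next let $b<2$ be close to $2$, and put $1/v=\sigma(1/b-1/2)$. Write $\widehat\omega_t(\xi)=\sum_\pm e^{\pm it|\xi|}m_\pm(t|\xi|)$ for $t>0$, where $|m_\pm(y)|+y|m_\pm'(y)|\ls y^{-\sigma}$ for $y\gs1$. Use
\[
m_\pm(t|\xi|)=m_\pm(\ell|\xi|)+\int_\ell^t|\xi|m_\pm'(y|\xi|)\,dy,
\]
the classical $L^vL^{b'}$ Strichartz estimate at unit frequency \cite{KT}, and H\"older's inequality in time. We obtain
\[
\|\omega_t*\widetilde\Delta_0g\|_{L^2_t([\ell,2\ell];L^{b'})}\ls\ell^{-\sigma}\ell^{1/2-1/v}\|g\|_2 .
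\]
Apply this for each fixed $\tau$, and then use the Cauchy--Schwarz inequality in $\tau$. This proves \eqref{eq:off} at $(2,b)$ and, by symmetry, at $(b,2)$. The point $(1/a,1/a)$ is interior to the triangle with vertices $(1,1)$, $(1/2,1/b)$, and $(1/b,1/2)$. So \eqref{eq:off} follows by interpolation.

We conclude as in \cite[Section 6]{KT}. Let $Y_0$ and $Y_1$ be the spaces $L^2L^b$ with $1/b=1/a+\ep$ and $1/b=1/a-2\ep$. Let $Z_0$ and $Z_1$ be the weighted spaces of bounded sequences with weights $\ell^{2\sigma\ep}$ and $\ell^{-\sigma\ep}$. By \eqref{eq:off}, $(\mathcal B^0_\ell)_{\ell>1}$ maps $Y_0\times Y_0$ to $Z_0$, and maps both $Y_0\times Y_1$ and $Y_1\times Y_0$ to $Z_1$. By \cite[Exercise 3.13.5(b)]{BL}, it maps $(Y_0,Y_1)_{1/3,2}\times(Y_0,Y_1)_{1/3,2}$ to $(Z_0,Z_1)_{2/3,1}$, the space of summable sequences. Finally, $(Y_0,Y_1)_{1/3,2}=L^2L^{a,2}\supset L^2L^a$.
\end{proof}

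\begin{proof}[Proof of Proposition \ref{prop:vertex} for $d\ge3$]
Let $V=\sum_l2^l\II_{E_l}$ be a dyadic step function, and set $A_k=2^{-kd/r}\int U_k^*VU_k\,dt$. We claim that
\begin{equation}\label{eq:sumcount}
\sum_kn(\lambda,A_k)\ls\lambda^{-r}\|V\|_{L^rL^{q_d'}}^r .
\end{equation}
Apply Proposition \ref{prop:count} to $U_k$ at the level $2^{kd/r}\lambda$, with $G_l=E_l$ and $\beta=1$. By \eqref{eq:kernel} and scaling, the squared modulus of the kernel of $U_k(t)U_k(\tau)^*$ is $\ls2^{kd}\omega_{t-\tau}*\phi_{2^k}$.

Fix $l,l'$, write $w=w(l,l')$, and restrict to $\ell\le|t-\tau|<2\ell$. Only $k\le k_\ell$ contribute, where $k_\ell$ is the largest integer with $2^{k_\ell d/r}\le2\ell w/(c\lambda)$. For these $k$,
\[
(2^{kd/r}\lambda)^{-2}2^{kd}\ls\lambda^{-r}(\ell w)^{r-2}2^{-(k_\ell-k)(r-2)d/r}.
\]
The functions $\psi_\ell=\sum_{k\le k_\ell}2^{-(k_\ell-k)(r-2)d/r}\phi_{2^k}$ are bounded in $L^1$. Lemma \ref{lem:sphere} and \eqref{eq:schur} now give
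\[
\lambda^r\sum_kn(\lambda,A_k)\ls\sum_{l,l'}2^{l+l'}w^{r-2}\|\II_{E_l}\|_{L^2L^{a_d}}\|\II_{E_{l'}}\|_{L^2L^{a_d}}\ls\sum_l2^{lr}\int|E_l(t)|^{2/a_d}dt .
\]
This proves \eqref{eq:sumcount}, by \eqref{eq:lorentz} and $q_d'\le r$. Since $0\le\gamma_k\le1$ and $\sum_k\Tr\gamma_k\le2N$,
\[
\iint VR_{p_d}=\sum_k\Tr(A_k\gamma_k)\le\sum_{j\le2N}s_j\Big(\bigoplus_kA_k\Big)\ls N^{1/p_d}\|V\|_{L^rL^{q_d'}} .
\]
The proposition follows by duality.
\end{proof}

\subsection{The case $d=2$}
Here $(p_2,q_2)=(5/2,5)$. Let $\Gamma=\{(\xi_0,\xi)\in\R\times\R^2:|\xi_0|<|\xi|\}$. We use a standard smooth partition of unity $m_{i,\theta,e}=m_{0,\theta,e}(2^{-i}\cdot)$ on $\Gamma$, with $\sum_{\theta,e}m_{i,\theta,e}=\chi(2^{-i}\xi)$ there. The indices are $i\in\Z$, $\theta\in\{1,\frac12,\frac14,\dots\}$, and a direction $e$ from a maximal $\theta$-separated subset of the circle. The index $e$ also carries a sign, which for small $\theta$ is the sign of $\xi_0$ on the support. On the support of $m_{i,\theta,e}$,
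\[
|\xi|\sim2^i,\qquad|\xi|-|\xi_0|\sim2^i\theta^2,\qquad\big|\xi/|\xi|-e\big|\ls\theta .
\]
Each multiplier is a bump function adapted to a $2^i\times2^i\theta\times2^i\theta^2$ box, so its kernel is $O(1)$ in $L^1$.

For $F$ with $\widehat F\in L^1(\Gamma)$, write $F_{i,\theta,e}=m_{i,\theta,e}(D)F$. Let $\mathcal TF=(\theta^{-1}F_{i,\theta,e})$, regarded as a function on the disjoint union $\Omega$ of copies of $\R^3$ with measures $2^i\theta^3dt\,dx$. Then $\|\mathcal TF\|_{L^p(\Omega)}^p=\sum_iz_i(F)^p$, where
\[
z_i(F)^p=\sum_{\theta,e}2^i\theta^{3-p}\|F_{i,\theta,e}\|_{L^p(\R^3)}^p .
\]

\begin{lemma}\label{lem:data}
We have $\widehat{\rho_k}\in L^1(\Gamma)$, and $\|\mathcal T\rho_k\|_{L^p(\Omega)}\ls2^{2k/p'}\|\gamma_k\|_{\FS^p}$ for $2\le p\le\infty$.
\end{lemma}
\begin{proof}
Let $\widehat\gamma(\eta,\eta')$ be the kernel of $\gamma_k$ in frequency variables. Up to a constant, $\widehat{\rho_k}$ is the push-forward of $\chi(2^{-k}\eta)\chi(2^{-k}\eta')\widehat\gamma\,d\eta\,d\eta'$ under
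\[
(\eta,\eta')\mapsto(\xi_0,\xi)=(|\eta|-|\eta'|,\eta-\eta').
\]
In the bipolar coordinates $\xi_0$ and $v=|\eta|+|\eta'|$, the push-forward of Lebesgue measure on $\{|\eta|,|\eta'|\le2^{k+1}\}$ has a density on $\Gamma$ bounded by a constant times
\[
\int_{|\xi|}^{2^{k+2}}\frac{v^2\,dv}{\sqrt{(v^2-|\xi|^2)(|\xi|^2-\xi_0^2)}}\ls\frac{2^{2k}}{\sqrt{|\xi|^2-\xi_0^2}} .
\]
The Cauchy--Schwarz inequality on the fibres gives $\int|\widehat{\rho_k}|^2(|\xi|^2-\xi_0^2)^{1/2}\ls2^{2k}\|\gamma_k\|_{\FS^2}^2$. This is the case $p=2$; a similar computation for the Schr\"odinger equation appears in \cite{CHP}.

If $(\xi_0,\xi)$ lies in the support of $m_{i,\theta,e}$, then
\[
|\xi\wedge\eta|^2=|\xi\wedge\eta'|^2=|\eta\wedge\eta'|^2\le|\eta||\eta'|(|\xi|^2-\xi_0^2)\ls(2^k2^i\theta)^2 .
\]
So $\eta$ and $\eta'$ lie in a double sector of aperture $O(\theta)$ about $\pm e$. In computing $(\rho_k)_{i,\theta,e}$, we may therefore replace $\gamma_k$ by its compression to this sector, whose density is $O(\theta2^{2k}\|\gamma_k\|)$. This is the case $p=\infty$. Interpolation gives the rest.
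\end{proof}

\begin{lemma}\label{lem:cone}
Let $2<p\le5/2$ and $1/q=1-2/p$. There is $\ep>0$ such that, for $i\in\Z$ and $0<\delta\le1$,
\[
\big\|(\phi_{2^i\delta}*|\Delta_iF|^2)^{1/2}\big\|_{L^pL^q}\ls\delta^\ep\,2^{i(5/p-2)}z_i(F).
\]
\end{lemma}

We use the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD}. If $\widehat f$ is supported in the $\theta^2$-neighborhood of the truncated cone in $\R^3$, and $f_e$ are its pieces in sectors of aperture $\theta$, then $\|f\|_6\ls_\ep\theta^{-\ep}(\sum_e\|f_e\|_6^2)^{1/2}$ for every $\ep>0$.

\begin{proof}
By scaling we may take $i=0$. The pair $(p,q)$ lies in the open set
\[
\mathcal R=\Big\{(p,q):2<p<3,\quad\frac34-\frac3{2p}<\frac1q<\frac18+\frac1{4p}\Big\}.
\]
Fix $\theta$. Let $\widetilde m_e$ be slightly larger bump functions equal to one on the supports of the $m_{0,\theta,e}$. For arbitrary functions $g_e$, put $f_e=\widetilde m_e(D)g_e$ and $f=\sum_ef_e$.

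\emph{Step 1: for every $(p,q)\in\mathcal R$,}
\begin{equation}\label{eq:dec}
\|f\|_{L^pL^q}\ls\theta^{1/p-1/q}\Big(\sum_e\|g_e\|_p^p\Big)^{1/p}.
\end{equation}
For a single $e$, this is Bernstein's inequality in $x$. So we may assume that $\theta$ is small, that the sign is positive, and that all $e$ lie in a short arc. For an arc $J$, put $f_J=\sum_{e\in J}f_e$ and $c_J=(\sum_{e\in J}\|g_e\|_p^p)^{1/p}$.

Use the Whitney decomposition of \cite{TVV},
\[
f^2=\sum_h\sum_{J\sim_hJ'}f_Jf_{J'},
\]
where $h$ is dyadic with $\theta\le h\ls1$. For $h\gg\theta$, the arcs $J,J'$ have length and distance comparable to $h$. The remaining terms are the products $f_ef_{e'}$ with $|e-e'|\ls\theta$, which we assign to $h=\theta$. Each arc occurs in $O(1)$ pairs.

Let $h\gg\theta$. For $\xi$ and $\zeta-\xi$ in the two sectors, the derivative of $|\xi|+|\zeta-\xi|$ in the direction perpendicular to the centre of $J$ has a fixed sign and size $\sim h$. So the Fourier support of $f_J$ meets any reflected translate of that of $f_{J'}$ in a set of measure $O(\theta^4/h)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
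\[
\|f_Jf_{J'}\|_{L^2(\R^3)}\ls\theta^2h^{-1/2}\|f_J\|_2\|f_{J'}\|_2 .
\]
This remains true if $f_J$ and $f_{J'}$ are multiplied by $\eta(\theta^2t-j)$, where $\eta\in\mathcal S(\R)$ has compact Fourier support and $\eta\ge1$ on $[0,1]$. Apply H\"older's inequality on time intervals of length $\theta^{-2}$ and sum over $j$. We obtain, with $c_J$ taken at the exponent $2$,
\[
\|f_Jf_{J'}\|_{L^1L^2}\ls\theta h^{-1/2}c_Jc_{J'} .
\]
On the other hand, Lorentz rescaling, decoupling, and H\"older's inequality give, with $c_J$ taken at the exponent $6$,
\[
\|f_Jf_{J'}\|_{L^3L^3}\ls(h/\theta)^{2/3+\ep}c_Jc_{J'} .
\]
Bilinear complex interpolation with parameter $\vartheta=3/2-3/p$ gives a bound in $L^{p/2}L^{q_*/2}$, where $1/q_*=1/8+1/(4p)$. The spatial Fourier support of $f_Jf_{J'}$ lies in a box of size $O(1)\times O(h)$. So we can pass from $q_*$ to $q$ by Bernstein's inequality:
\begin{align*}
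\|f_Jf_{J'}\|_{L^{p/2}L^{q/2}}&\ls h^{2/q_*-2/q}(\theta h^{-1/2})^{1-\vartheta}(h/\theta)^{(2/3+\ep)\vartheta}c_Jc_{J'}\\
&=\theta^{2/p-2/q}(\theta/h)^{2/q-\vartheta-\ep\vartheta}c_Jc_{J'} .
\end{align*}
For $h=\theta$, this bound follows from the case of a single $e$. On $\mathcal R$ we have $2/q>\vartheta$, so the exponent of $\theta/h$ is positive for small $\ep$.

For fixed $h$, the spatial Fourier supports of the products lie in boundedly overlapping annular sectors. Interpolating between $L^2$ and $L^\infty$ as in \cite[Lemma 6.1]{TVV}, we see that the $L^{q/2}_x$ norm of their sum is bounded by the $\ell^{(q/2)'}$ norm of their norms. On $\mathcal R$ we have $q>4$ and $1/p+1/q>1/2$, that is, $p/2<(q/2)'$. Hence
\[
\Big\|\sum_{J\sim_hJ'}f_Jf_{J'}\Big\|_{L^{p/2}L^{q/2}}\ls\Big(\sum_{J\sim_hJ'}\|f_Jf_{J'}\|_{L^{p/2}L^{q/2}}^{p/2}\Big)^{2/p}.
\]
Summing over the pairs and then over $h$ proves \eqref{eq:dec}.

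\emph{Step 2: for every $(p,q)\in\mathcal R$, there is $\ep>0$ such that}
\begin{equation}\label{eq:decgain}
\|(\phi_\delta*|f|^2)^{1/2}\|_{L^pL^q}\ls\delta^\ep\theta^{1/p-1/q}\Big(\sum_e\|g_e\|_p^p\Big)^{1/p}.
\end{equation}
The left-hand side is the $L^p_tL^q_xL^2_y$ norm of $\phi_\delta(y)^{1/2}f(t,x-y)$, which is linear in $(g_e)$. By Step 1, \eqref{eq:decgain} holds on $\mathcal R$ with $\ep=0$. Since $\mathcal R$ is open, by interpolation it suffices to prove \eqref{eq:decgain} at $(p,q)=(2,\infty)$ with $\ep=1/2$.

For the positive sign, $f=M(D)f$ with $M=\psi((\xi_0-|\xi|)/\theta^2)\widetilde\chi(\xi)$, where $\psi$ is a bump function and $\widetilde\chi$ is a wider annular cutoff. Let $\mathcal Lg=\phi_\delta(y)^{1/2}(M(D)g)(t,x-y)$. Then $\mathcal L\mathcal L^*$ is a space-time convolution with a kernel taking values in operators on $L^2_y$. By Schur's test and \eqref{eq:kernel}, which also holds for the cutoff $\widetilde\chi$, this kernel has norm
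\[
\ls\theta^2(1+\theta^2|t|)^{-2}\,\delta|t|^{-1/2}.
\]
Its integral in $t$ is $O(\delta\theta)$. So $\mathcal L:L^2\to L^2_tL^\infty_xL^2_y$ has norm $O((\delta\theta)^{1/2})$. As $\|f\|_2^2\ls\sum_e\|g_e\|_2^2$, the claim follows. The negative sign is symmetric.

\emph{Step 3: summation in $\theta$.} Return to $1/q=1-2/p$. Choose $(p,q_0),(p,q_1)\in\mathcal R$ with $q_0\ne q_1$ and $2/q=1/q_0+1/q_1$. Put $h_\theta=(\phi_\delta*|\sum_eF_{0,\theta,e}|^2)^{1/2}$. The identity $(L^{q_0},L^{q_1})_{1/2,q}=L^q$ and the $J$-method give, for each $t$,
\[
\Big\|\sum_\theta h_\theta\Big\|_q\ls\Big\|\max_{j=0,1}\theta^{1/q_j-1/q}\|h_\theta\|_{q_j}\Big\|_{\ell^q_\theta}.
\]
Use $\ell^p\subset\ell^q$, take the $L^p_t$ norm, and apply \eqref{eq:decgain} with $g_e=F_{0,\theta,e}$. Since $1/p-1/q=3/p-1$, the result is $\ls\delta^\ep z_0(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gain} for $d=2$]
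Here $2<p<5/2$. We have $|\Delta_iF|^2\ls\phi_{2^i}*|\Delta_iF|^2$. So Lemmas \ref{lem:data} and \ref{lem:cone} give
\[
\|\Delta_i\rho_0\|_{L^pL^q}\ls2^{i(5/p-2)}\|\gamma\|_{\FS^p}.
\]
Only $i\le3$ occur. Since $\nabla\phi\in L^1$, convolution with $\phi_\delta$ gains a factor $\min(1,\delta2^{-i})$ on the $i$th piece. Summing in $i$ proves \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex} for $d=2$]
Let $p=5/2$ and $q=5$. Apply the Littlewood--Paley inequality, then Lemma \ref{lem:wolff} to $g_i=|\Delta_iF|^2$ with the exponents $(p/2,q/2)$. Its hypothesis is supplied by Lemma \ref{lem:cone}, and we get
\begin{equation}\label{eq:embed}
\|F\|_{L^pL^q}\ls\Big\|\sum_i|\Delta_iF|^2\Big\|_{L^{p/2}L^{q/2}}^{1/2}\ls\|\mathcal TF\|_{L^p(\Omega)} .
\end{equation}
By Lemma \ref{lem:data}, $|\mathcal Tu_k|\ls1$ and $\|\mathcal Tu_k\|_{L^2(\Omega)}^2\ls2^{-2k}\Tr\gamma_k$. Lemma \ref{lem:point} gives $|\mathcal TR_p|^p\ls\sum_k2^{2k}|\mathcal Tu_k|^2$ pointwise on $\Omega$. Hence $\|\mathcal TR_p\|_{L^p(\Omega)}^p\ls N$, and \eqref{eq:embed} completes the proof.
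\end{proof}

\section{Proof of Theorem \ref{thm:wave}}
Write $f_j=|D|^{-s}\ph_j$ with $(\ph_j)_j$ orthonormal in $L^2$. Let $\gamma=\sum_j\nu_j|\ph_j\rangle\langle\ph_j|$, and let $\rho[\gamma]$ be the function on the left of \eqref{eq:wave}. We may assume that $\gamma$ is non-negative and of finite rank. For $q<\infty$, the Hilbert-space-valued Littlewood--Paley inequality in $L^{2q}$ gives
\begin{equation}\label{eq:LP}
\|\rho[\gamma](t)\|_q\ls\Big\|\sum_k2^{-2sk}\rho_k(t)\Big\|_q=\|R_{\alpha_*}(t)\|_q .
\end{equation}
By summation by parts, an $\ell^{\alpha,1}$ estimate follows from the bound $O(N^{1/\alpha})$ for projections $\gamma$ of rank $N$. For such $\gamma$ we have $0\le u_k\ls1$ and $\sum_k\Tr\gamma_k\le2N$.

\subsection{Proof of $(i)$}
We show that $\|R_{\alpha_*}\|_{L^pL^q}\ls N^{1/\alpha_*}$. At $(p,q)=(\infty,1)$ this follows from $\int\rho_k\,dx\le\Tr\gamma_k$. At $(p_d,q_d)$ it is Proposition \ref{prop:vertex}. Since $R_\alpha$ is log-convex in $1/\alpha$ and $1/\alpha_*$ is linear in $(1/p,1/q)$, H\"older's inequality gives the bound on the segment between these two points.

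Every other admissible pair with $\alpha_*\le p$ has the form $(p_1/\eta,q_1/\eta)$, with $(p_1,q_1)$ on that segment and $0<\eta<1$. Then $\alpha_*=\alpha_1/\eta$, where $\alpha_1=\alpha_*(p_1,q_1)$. Lemma \ref{lem:point} gives $R_{\alpha_*}\ls R_{\alpha_1}^\eta$ pointwise, and the bound follows.

\subsection{Proof of $(ii)$}
We first extend \eqref{eq:gain} to all admissible pairs with $p<\alpha_*$ and $q<\infty$. The condition $p<\alpha_*$ means $q/p>q_d/p_d$. So there is a pair $(p_1,q_1)$ as in Proposition \ref{prop:gain} with $p_1\le p$ and $q_1p/p_1\le q$. Indeed, take $p_1=p$ if $p<p_d$, and $p_1$ slightly below $p_d$ otherwise. Interpolation with $\|\rho_0\|_\infty\ls\|\gamma\|$ gives \eqref{eq:gain} at $(p,q_1p/p_1)$. Bernstein's inequality then gives it at $(p,q)$.

By scaling,
\[
\|\phi_{2^{k-m}}*2^{-2sk}\rho_k\|_{L^pL^q}\ls2^{-\ep m}\|\gamma_k\|_{\FS^p},\qquad m\ge0 .
\]
Since $p<\alpha_*\le q$, Lemma \ref{lem:wolff} applies. Together with \eqref{eq:blocks} and \eqref{eq:LP}, it proves $(ii)$.

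\subsection{Proof of $(iii)$}
Choose $\max(1,1/\sigma)<p_1<p$. For large finite $q_1$, the pair $(p_1,q_1)$ falls under $(ii)$. Put $v_k(t)=\|u_k(t)\|_\infty\ls1$. By \eqref{eq:gain} with $\delta=1$, Bernstein's inequality, and scaling, $\|v_k\|_{p_1}^{p_1}\ls2^{-k}\Tr\gamma_k$. Since $d-2s=1/p$, the triangle inequality and Lemma \ref{lem:point} give
\[
\|\rho[\gamma](t)\|_\infty^p\ls\Big(\sum_k2^{k/(2p)}v_k(t)^{1/2}\Big)^{2p}\ls\sum_k2^kv_k(t)^{p_1}.
\]
The integral of the right-hand side in $t$ is $O(N)$.

\subsection{Optimality}
If \eqref{eq:wave} holds with $\ell^{\alpha,u}$, then $\|\rho[\gamma]\|_{L^pL^q}\ls\|\gamma\|_{\FS^{\alpha,u}}$ for every non-negative trace-class $\gamma$. We use one general fact. If $\|\gamma^{(k)}\|\ls1$ and $\|\gamma^{(k)}\|_{\FS^1}\ls2^{kb}$ for some $b>0$, then for $1<\alpha<\infty$,
\begin{equation}\label{eq:stack}
\Big\|\sum_{k=1}^K2^{-kb/\alpha}\gamma^{(k)}\Big\|_{\FS^{\alpha,u}}\ls K^{1/u}.
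\end{equation}
This is the $J$-method for $(\FS^1,\FS^\infty)_{1/\alpha',u}=\FS^{\alpha,u}$.

\emph{Case $(i)$.} Let $\gamma^{(k)}=\Delta_k\II_{B(0,L)}\Delta_k$, with $L$ a large constant. Its norm is at most one and its trace is $O(2^{kd})$. Let $\mathcal K$ be the kernel of $|D|^{-s}U_k(t)$. For $|t|\le1$ and $k\ge1$, Plancherel's theorem gives $\|\mathcal K\|_2^2\sim2^{kd/\alpha_*}$ and $\||x|\mathcal K\|_2\ls\|\mathcal K\|_2$, uniformly in $k$. Hence
\[
\rho[\gamma^{(k)}](t,x)=\int_{|y|\le L}|\mathcal K(x-y)|^2dy\gs2^{kd/\alpha_*}\qquad\text{for }|t|,|x|\le1 .
\]
The operator in \eqref{eq:stack}, with $b=d$ and $\alpha=\alpha_*$, therefore has density $\gs K$ on a fixed cylinder. So \eqref{eq:wave} fails with $\ell^{\alpha_*,u}$ for every $u>1$, and hence with every larger space. In particular, it fails with $\ell^{\alpha_*}$.

\emph{Case $(ii)$.} This is the time-translation example of \cite{BLN}. Fix a unit vector $\ph$ with $\widehat\ph\in C_c^\infty(\R^d\setminus\{0\})$, and let $\ph_j=e^{-it_j|D|}\ph$. If the $t_j$ are far enough apart, the Gram matrix of $(\ph_j)$ has norm at most $2$. For $\nu_j\ge0$, the operator $\gamma=\sum_j\nu_j|\ph_j\rangle\langle\ph_j|$ then satisfies $s_j(\gamma)\le2\nu_j^*$, while $\|\rho[\gamma]\|_{L^pL^q}\gs\|\nu\|_{\ell^p}$. So $\ell^{\alpha,u}\subset\ell^p$ is necessary.

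\emph{Case $(iii)$.} Let $\widehat{\ph_k}=2^{-kd/2}\chi(2^{-k}\cdot)$ and
\[
\gamma^{(k)}=2^k\int_0^1|e^{-i\tau|D|}\ph_k\rangle\langle e^{-i\tau|D|}\ph_k|\,d\tau .
\]
Its trace is $O(2^k)$. Its norm is $O(1)$ by Schur's test, because $|\langle e^{i\tau|D|}\ph_k,\ph_k\rangle|\ls(1+2^k|\tau|)^{-2}$. The times $\tau$ with $|t-\tau|\ll2^{-k}$ give $\rho[\gamma^{(k)}](t,0)\gs2^{k/p}$ for $0\le t\le1$. These densities are continuous. So \eqref{eq:stack}, with $b=1$ and $\alpha=p$, shows that \eqref{eq:wave} fails with $\ell^{p,u}$ for every $u>1$. \qed

\begin{remark}
The failure at $\ell^{\alpha_*}$ is caused only by the sum over frequencies. If $\alpha_*\le p$, then $\|\rho_0[\gamma]\|_{L^pL^q}\ls\|\gamma\|_{\FS^{\alpha_*}}$. At $(p_d,q_d)$ with $d\ge3$, this follows by integrating Proposition \ref{prop:count} against $\lambda^{r-1}d\lambda$ and applying Lemma \ref{lem:sphere}. For $d=2$ it follows from Lemma \ref{lem:data} and \eqref{eq:embed}. Interpolation with the trivial bounds at $(\infty,1)$ and $(\infty,\infty)$ gives the remaining pairs.
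\end{remark}

\end{document}
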